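\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbf G}\newcommand{\PP}{\mathbf P}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\nr}{\mathrm{nr}}\newcommand{\et}{\mathrm{et}}
\newcommand{\oH}{\overline H}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cor}{cor}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Unramified cohomology of biquadratic norm equations]{Unramified cohomology of biquadratic norm equations in all degrees}
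\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene showed that one quaternion algebra generates, modulo constants, the unramified Brauer group of the variety $(x_1^2-ay_1^2)(x_2^2-by_2^2)(x_3^2-aby_3^2)=c$. We prove that the same algebra generates the unramified cohomology in all degrees, as a module over Milnor $K$-theory, and we find all the relations. We also compute, in all degrees, the unramified cohomology of every biquadratic norm equation and of every torus of dimension three. The ground field is any field of characteristic zero.
\end{abstract}
\maketitle

\section*{Introduction}

All fields in this paper have characteristic zero. For a field $F$, put $H^n(F)=H^n(F,\Q/\Z(n-1))$ and let $K_*(F)$ be the Milnor ring. Let $V$ be an integral variety over a field $k$. The group $H^n_\nr(V)\subset H^n(k(V))$ consists of the classes with zero residue at every discrete valuation trivial on $k$. We write $\oH^n_\nr(V)$ for its quotient by the constant classes, that is, by the image of $H^n(k)$. These groups form a graded $K_*(k)$-module, which is a stable birational invariant of $V$. The group $H^2_\nr(V)$ is the Brauer group of a smooth compactification.

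\medskip

Let $L=k(\sqrt a,\sqrt b)$ be a biquadratic field extension, with quadratic subfields $k_1=k(\sqrt a)$, $k_2=k(\sqrt b)$ and $k_3=k(\sqrt{ab})$. For $c,\gamma\in k^\times$, consider the following torsors under tori:
\begin{align*}
Y_c&:\quad (x_1^2-ay_1^2)(x_2^2-by_2^2)(x_3^2-aby_3^2)=c,\\
E_\gamma&:\quad N_{L/k}(\Xi)=\gamma .
\end{align*}
Colliot-Th\'el\`ene \cite[Th\'eor\`eme 4.1]{CT} proved that $\oH^2_\nr(Y_c)=\Z/2$, with generator
$$\alpha=(x_1^2-ay_1^2,\,b).$$

Unramified Brauer groups have been computed for many other norm equations (see \cite{Wei}, \cite{BP}, \cite{BL}). Less is known in higher degree. Blinstein and Merkurjev \cite{BM} gave an exact sequence for $H^3_\nr$ of a torus, and Demarche and Long \cite{DL} gave one for $H^4_\nr$. Long and Wei \cite{LW} computed $H^3_\nr$ for norm one tori of abelian extensions, which include $E_1$. These results stop at degree $4$, and they concern the torus rather than its nontrivial torsors.

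\medskip

We treat all degrees and all values of $c$ and $\gamma$. Let $N_1,N_2,N_3,N_L\subset K_*(k)$ be the ideals of norms from $k_1,k_2,k_3,L$. Let $m\ge0$.

Theorem \ref{thmY} presents $H^*_\nr(Y_c)$ by generators and relations. In particular, multiplication by $\alpha$ is an isomorphism
$$K_m(k)\big/\big(N_1+N_2+N_3+\{c\}K_{m-1}(k)\big)\ \xrightarrow{\ \sim\ }\ \oH^{m+2}_\nr(Y_c).$$
The case $m=0$ is Colliot-Th\'el\`ene's theorem. For $m\geq 1$ the group can depend on $c$, and the case $m=1$ classifies the varieties $Y_c$ up to stable birational equivalence.

Theorem \ref{thmE} gives an isomorphism
$$\oH^{m+2}_\nr(E_\gamma)\simeq
\frac{\{u\in K_m(k):\ (a)\cup(b)\cup(\gamma)\cup u=0\text{ in }H^{m+3}(k,\Q/\Z(m+1))\}}
{\{u\in K_m(k):\ 2u\in N_L+\{\gamma\}K_{m-1}(k)\}}.$$

Theorem \ref{thmT} extends to all degrees, for every torus of dimension at most $3$, the formula of Colliot-Th\'el\`ene and Sansuc \cite{CTS} for the unramified Brauer group. This extension fails in dimension $6$. Dimensions $4$ and $5$ are left open.

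\medskip

Up to stable birational equivalence, the varieties to be studied are fibred over a conic, and the fibres are quadratic Weil restrictions of conics. The main step, in \S1, is to compute the unramified cohomology of such surfaces in all degrees. They include the quadric surfaces, which were treated up to degree $4$ by Kahn, Rost and Sujatha \cite{KRS}. For conics and Pfister quadrics all degrees are known (\cite{KRS}, \cite{KS}, \cite{OVV}). We determine the slices of the motive of the surface from its $K$-theory, an idea which Kahn and Levine \cite{KL} used for Severi--Brauer varieties, and then argue by induction on the weight. The later sections are residue computations in the tradition of \cite{CTO}.

\section{Weil restrictions of conics}

We extend $K_m$ and $H^n$ additively to \'etale algebras, put $K_m=0$ for $m<0$, and omit restriction maps from the notation. For $d\in F^\times$, we write $(d)\in H^1(F)$ for the quadratic character, so that $(d,e)=(d)\{e\}\in H^2(F)=\Br(F)$. Multiples of $(d)$ are killed by $2$, so signs will rarely matter.

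We use the following facts. The first two follow from the norm residue theorem and Hilbert's Theorem 90 for $K_m$ (\cite{V1}, \cite{V2}, \cite{HW}). For the third, and for the formal properties of residues, see \cite{Ro}.

\smallskip
(F1) If $F'=F[\sqrt d]$ has involution $\sigma$, the following sequence is exact:
$$K_m(F')\xrightarrow{1-\sigma}K_m(F')\xrightarrow{N}K_m(F)\xrightarrow{(d)}H^{m+1}(F)\to H^{m+1}(F').$$

(F2) The group $H^m(F,\Q/\Z(m))=K_m(F)\otimes\Q/\Z$ is divisible.

\smallskip
(F3) For $M=K_*$ or $M=H^*$, residues and norms give an exact sequence
$$0\to M(F)\to M(F(\PP^1))\to\bigoplus_{x\in\PP^1}M(F(x))\to M(F)\to0 .$$
On any smooth projective curve, the norms of the residues of a class add up to zero.

\begin{thm}\label{thmS}
Let $F'$ be a quadratic \'etale $F$-algebra and let $A=(e,f)\in\Br(F')$, with $e\in F^\times$ and $f\in F'^\times$. Let $C$ be the conic of $A$, let $X=R_{F'/F}C$, and put $B=\Cor(A)=(e,N_{F'/F}f)$. Let $m\ge0$.

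(a) The following sequence is exact:
$$K_m(F')\xrightarrow{\ v\mapsto\Cor(Av)\ }H^{m+2}(F)\to H^{m+2}_\nr(X)\to0 .$$

(b) An element $v\in K_m(F')$ satisfies $\Cor(Av)=0$ if and only if $v=t+u$, with $t\in K_m(F')$, $u\in K_m(F)$, $At=0$ and $Bu=0$.

(c) An element $u\in K_m(F)$ satisfies $Au=0$ in $H^{m+2}(F')$ if and only if it is a sum of norms from finite extensions $F_j/F$ such that $F_j\otimes_FF'$ splits $A$.
\end{thm}

The proof takes the rest of this section. We work in Voevodsky's category $DM(F)$ with integral coefficients \cite{MVW}. An effective motive $M$ has homology sheaves $h_i(M)$, which are homotopy invariant sheaves with transfers. Exactness for such sheaves can be checked on finitely generated fields $\Omega/F$.

Let $\epsilon^*:DM(F)\to DM_\et(F)$ be \'etale sheafification, with right adjoint $\epsilon_*$ \cite{CD}. For $m\ge0$ put
$$\rho^m_i(M)=\Hom\big(\Z[i],\ \mathrm{cone}(M(m)[m]\to\epsilon_*\epsilon^*(M(m)[m]))\big).$$
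An exact triangle gives a long exact sequence of these groups, and $\rho^m_i(M(1)[2])=\rho^{m+1}_{i-1}(M)$.

The Beilinson--Lichtenbaum theorem (\cite{V2}, \cite{HW}) says that, for $q\geq 0$, the cone of $\Z(q)\to R\epsilon_*\Z(q)_\et$ has no cohomology sheaves in degrees $\le q+1$. Its cohomology sheaf in degree $q+2$ is $\mathcal H^{q+1}(\Q/\Z(q))$. Let $V$ be smooth and projective of pure dimension $d$. By Poincar\'e duality,
\begin{equation}\label{BL}
\rho^m_i(M(V))=0\quad(i\ge d-1),\qquad \rho^m_{d-2}(M(V))=H^{m+d+1}_\nr(V).
\end{equation}

For an \'etale $F$-algebra $R$, let $\Z_R=M(\Spec R)$. This is a sheaf, with value $K_0(R\otimes\Omega)$ on $\Omega$. Call a subsheaf with transfers $\cF\subset\Z_R$ \emph{full} if it has the same \'etale sheafification as $\Z_R$. The motive $\cF(m)[m]$ has no homology in negative degrees, because the tensor product is right exact. Moreover $H^m_\et(R,\Z(m))=K_m(R)$ and $H^{m+1}_\et(R,\Z(m))=0$. So a full subsheaf satisfies
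\begin{equation}\label{full}
\begin{gathered}
\rho^m_0(\cF)=\mathrm{coker}\big[\Hom(\Z,\cF(m)[m])\to K_m(R)\big],\\
\rho^m_{-1}(\cF)=0,\qquad \rho^0_i(\cF)=0\quad(i\ge1).
\end{gathered}
\end{equation}

We first put the known case of conics into this form. Let $A$ be a quaternion class over $R$, with conic $C$, viewed as an $F$-variety. Duality identifies $M(C)$ with $\underline{\Hom}(M(C),\G_m[1])$. This gives a triangle
\begin{equation}\label{triC}
\Z_R(1)[2]\to M(C)\to\Z_A\to\Z_R(1)[3].
\end{equation}
Here $\Z_A\subset\Z_R$ is the full subsheaf with values $\Pic(C_\Omega)=\{v\in K_0(R\otimes\Omega):Av=0\}$. After \'etale sheafification, the last arrow is the class $A\in\Br(R)$. Let $\Ann(A)$ be the annihilator of $A$ in $K_m(R)$.

\begin{lem}\label{conic}
We have $\rho^m_i(\Z_A)=0$ for $i\ge1$, and $\rho^m_0(\Z_A)=K_m(R)/\Ann(A)$. The map $H^{m+2}(R)\to H^{m+2}_\nr(C)$ is onto.
\end{lem}

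\begin{proof}
Apply $\rho^m$ to \eqref{triC} and use \eqref{BL} and \eqref{full}. We get the vanishing statement and an exact sequence
$$0\to\rho^m_0(\Z_A)\to H^{m+2}(R)\to H^{m+2}_\nr(C)\to0.$$
The surjection $K_m(R)\to\rho^m_0(\Z_A)$, followed by the first map, is multiplication by $A$.
\end{proof}

Now take the notation of Theorem \ref{thmS}. Let $\cG=\underline{\Hom}(M(X),\G_m[1])$, computed in effective motives. There is a triangle
\begin{equation}\label{triG}
\Z(1)[2]\to\cG\to\cP\xrightarrow{\delta}\Z(1)[3],
\end{equation}
where $\cP$ is the sheaf with values $\Pic(X_\Omega)$.

The two rulings of $\overline X\simeq\PP^1\times\PP^1$ identify $\cP$ with a full subsheaf of $\Z_{F'}$. The map $\epsilon^*\delta$ is then an element of $\Br(F')$, namely the obstruction to descending the class of a ruling to $X_{F'}$. This ruling is given by the projection $X_{F'}\to C$, so the element is $A$. Hence $\delta$ induces the map $v\mapsto\Cor(Av)$ from $K_m(F')$ to $H^{m+2}(F)$. In particular
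$$\cP(\Omega)=\{v\in K_0(F'\otimes\Omega):\Cor(Av)=0\}.$$

\begin{lem}\label{slice}
There is a triangle
\begin{equation}\label{triX}
\cG(1)[2]\to M(X)\to\cD\to\cG(1)[3],
\end{equation}
where $\cD\subset\Z$ is the full subsheaf with values $\{u\in\Z:A_\Omega u=0\}$. The second arrow is the degree, and the composite $\Z(2)[4]\to\cG(1)[2]\to M(X)$ is dual to the structure map.
\end{lem}

\begin{proof}
We use the slice filtration (\cite{HK}, \cite{Le}), with effective covers $f_q$ and slices $s_q$. Duality and cancellation give
$$f_0(M(X)(-1)[-2])=\cG,\qquad f_0(M(X)(-2)[-4])=\Z .$$
Thus $f_1M(X)=\cG(1)[2]$, and we obtain \eqref{triX} with $\cD=s_0M(X)$. A subsheaf of $\Z_R$ has zero contraction, so it is its own zero slice. Therefore
\begin{equation}\label{slices}
s_0(M(X)(-j)[-2j])=\cD,\ \cP,\ \Z\qquad\text{for } j=0,1,2 .
\end{equation}
Since $\cG(1)[2]$ has homology only in degrees $\ge1$, we have $h_i(\cD)=0$ for $i<0$ and $h_0(\cD)(\Omega)=CH_0(X_\Omega)$.

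To control the other $h_i(\cD)$, we pass to the stable homotopy category. The forgetful functor $\omega:DM(F)\to SH(F)$ sends $M(X)$ to $H\Z\wedge X_+$ \cite{RO}. Both $\omega$ and its left adjoint preserve $q$-effective objects, so $\omega$ commutes with slices. We need three results.

(i) We have $s_qKGL=\Sigma^{2q,q}H\Z$. If a motivic spectrum represents the presheaf of spectra $\mathcal E$, then its zero slice has value $|\mathcal E(\widehat\Delta^\bullet_\Omega)|$ on $\Omega$. Here $\widehat\Delta^n_\Omega$ is the semilocalization of the algebraic $n$-simplex at its vertices (Levine \cite{Le}).

(ii) For a central simple $\Omega$-algebra $\Lambda$, the spectrum $|K(\widehat\Delta^\bullet_\Omega;\Lambda)|$ has $\pi_0=K_0(\Lambda)\simeq\Z$ and no other homotopy (Kahn--Levine \cite{KL}).

(iii) There is a decomposition $K(X\times V)\simeq K(V)\times K(V_{F'};A)\times K(V;B)$, natural in the smooth variety $V$ (Panin \cite{Pa}). It comes from the bundles $\mathcal O$, $\mathcal O(1,0)\oplus\mathcal O(0,1)$ and $\mathcal O(1,1)$ on $\overline X$.

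Put $\mathcal K=s_0(KGL\wedge X_+)$. By duality and Bott periodicity, $KGL\wedge X_+$ represents $V\mapsto K(X\times V)$. So (i), (ii) and (iii) show that $\pi_i\mathcal K(\Omega)$ is zero for $i\ne0$ and torsion-free for $i=0$.

We now filter $KGL$. The spectrum $f_1KGL\wedge X_+$ is $1$-effective, so its zero slice vanishes. The dual of $X_+$ is the Thom spectrum of $-T_X$, which is $(-2)$-effective. Hence $(KGL/f_{-2}KGL)\wedge X_+$ receives no nonzero map from an effective spectrum, and its zero slice vanishes too. By (i) and \eqref{slices} there is a triangle
$$\omega\cD\to\mathcal K\to\mathcal K'$$
in which $\mathcal K'$ is an extension of $\omega\Z$ by $\omega\cP$. As $\cP$ and $\Z$ are sheaves, $\mathcal K'(\Omega)$ has homotopy only in degree $0$. Thus $h_i(\cD)(\Omega)$ injects into $\pi_i\mathcal K(\Omega)$ for all $i\ge0$.

It follows that $\cD$ is a sheaf and that $CH_0(X_\Omega)$ is torsion-free. Since $\overline X$ is rational, the kernel of the degree map is torsion, hence zero. Finally, $X$ has a point over $\Omega(\sqrt e)$, and $X_\Omega$ has a zero-cycle of odd degree exactly when $A_\Omega=0$. This identifies $\cD$.
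\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
There is an exact sequence of sheaves
\begin{equation}\label{triD}
0\to\cD\xrightarrow{u\mapsto(u,u)}\Z_A\oplus\Z_B\xrightarrow{(v,u)\mapsto v-u}\cP\to0 .
\end{equation}
Only surjectivity needs checking. If $F'\otimes\Omega$ is a field, then $\cP(\Omega)=\Z_B(\Omega)$. Otherwise $A_\Omega=(A_1,A_2)$ and $\cP(\Omega)=\{(i,j):iA_1+jA_2=0\}$. In that case $\Z_A(\Omega)$ contains $2\Z^2$. If $(1,0)$ or $(0,1)$ lies in $\cP(\Omega)$, it lies in $\Z_A(\Omega)$. If $(1,1)$ lies in $\cP(\Omega)$, it comes from $\Z_B(\Omega)$.

We claim that for all $m\ge0$,
\begin{equation}\label{vanish}
\rho^m_i(\cP)=\rho^m_i(\cD)=0\quad(i\ge1),\qquad \rho^{m+1}_i(\cG)=0\quad(i\ge0).
\end{equation}
The assertion on $\cP$ holds for $m=0$ by \eqref{full}. Assume it for some $m$. From \eqref{triD}, \eqref{triX} and \eqref{triG} we get exact sequences
\begin{gather*}
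\rho^m_{i+1}(\cP)\to\rho^m_i(\cD)\to\rho^m_i(\Z_A\oplus\Z_B),\\
\rho^m_{i+2}(\cD)\to\rho^{m+1}_i(\cG)\to\rho^m_{i+1}(M(X)),\\
\rho^{m+1}_i(\cG)\to\rho^{m+1}_i(\cP)\to\rho^{m+2}_{i-2}(\Z).
\end{gather*}
The first, with Lemma \ref{conic}, gives $\rho^m_i(\cD)=0$ for $i\ge1$. The second, with \eqref{BL}, gives $\rho^{m+1}_i(\cG)=0$ for $i\ge0$. The third, with \eqref{BL}, gives $\rho^{m+1}_i(\cP)=0$ for $i\ge1$. This proves \eqref{vanish} by induction.

Sequence \eqref{triD} now yields an exact sequence
\begin{equation}\label{rho0}
0\to\rho^m_0(\cD)\to\frac{K_m(F')}{\Ann(A)}\oplus\frac{K_m(F)}{\Ann(B)}\to\rho^m_0(\cP)\to0 .
\end{equation}
By \eqref{full} and \eqref{triX}, the group $\rho^m_0(\cD)$ is the cokernel of the push-forward $H^{m+4}(X,\Z(m+2))\to K_m(F)$. So it is the quotient of $K_m(F)$ by the norms from closed points of $X$. As $Au=0$ implies $Bu=0$, the injectivity in \eqref{rho0} proves (c).

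For $m=0$, statement (a) is the Hochschild--Serre sequence, since $H^1(F,\Pic\overline X)=0$, and (b) follows from \eqref{triD}. It remains to prove (a) and (b) for $m+1$, with $m\ge0$. The triangles \eqref{triG} and \eqref{triX} and the vanishing \eqref{vanish} give exact sequences
\begin{gather*}
0\to\rho^{m+1}_0(\cP)\xrightarrow{\delta}H^{m+3}(F)\to\rho^{m+1}_{-1}(\cG)\to0,\\
0\to\rho^{m+1}_{-1}(\cG)\to H^{m+3}_\nr(X)\to\rho^m_0(\cD).
\end{gather*}
The injectivity of $\delta$, with \eqref{rho0} for $m+1$, gives (b).

For (a), we must show that the last arrow is zero. Let $C_B$ be the conic of $B$. The map $M(X)\to\cD\to\Z_A\oplus\Z_B$ lifts to $M(C)\oplus M(C_B)$. Indeed, by \eqref{triC} the obstruction lies in $H^3(X_{F'},\Z(1))\oplus H^3(X,\Z(1))=0$. The functor $\rho^m_0$ vanishes on conics by \eqref{BL}. So the composite
$$H^{m+3}_\nr(X)=\rho^m_0(M(X))\to\rho^m_0(\cD)\to\rho^m_0(\Z_A\oplus\Z_B)$$
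is zero. Its second map is injective by \eqref{rho0}, which finishes the proof.
\end{proof}

\section{Reduction to the base of a fibration}

The next lemma belongs to the circle of biquadratic exact sequences of Merkurjev--Tignol \cite{MT} and Kahn, which Positselski \cite{Po} established in all degrees. We deduce it from Theorem \ref{thmS}.

\begin{lem}\label{biq}
Let $F$ be a field and let $a,b\in F^\times$ be arbitrary. Put $F_1=F[\sqrt a]$, and let $N_2,N_3\subset K_*(F)$ be the ideals of norms from $F[\sqrt b]$ and $F[\sqrt{ab}]$.

(a) For $u\in K_m(F)$, the class $(b)u$ vanishes over $F_1$ if and only if $u\in N_2+N_3$.

(b) If $v\in K_m(F_1)$ and $\Cor((b)v)=0$, then $(b)v=(b)u$ for some $u\in K_m(F)$.
\end{lem}

\begin{proof}
We apply Theorem \ref{thmS} to $F_1(s)/F(s)$ and $A=(b,s)$.

(a) The condition is sufficient because $(b)=(ab)$ over $F_1$. Conversely, suppose that $(b)u$ vanishes over $F_1$. Then $Au=0$, so $u$ is a sum of norms from extensions $F_j/F(s)$ such that $F_j[\sqrt a]$ splits $(b,s)$. The form $\langle1,-b,-s,abs\rangle$ has discriminant $a$ and is isotropic over $F_j(\sqrt a)$, hence over $F_j$. Thus $\{s\}\in N_2+N_3$ over each $F_j$, and $\{s\}u\in N_2+N_3$ over $F(s)$. Now take the residue at $s=0$.

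(b) We have $\Cor(Av)=0$, so $Av=Au'$ with $u'\in K_m(F(s))$. The residue at $s=0$ gives $(b)v=(b)u$ with $u=\partial(\{s\}u')$.
\end{proof}

Let $U$ be a smooth, geometrically connected $k$-curve, let $k'$ be a quadratic \'etale $k$-algebra, and put $U'=U_{k'}$. Take a smooth conic bundle over $U'$, with class $A\in\Br(U')$. Let $p:W\to U$ be its Weil restriction to $U$, and put $B=\Cor(A)$. Assume that at every point $x\in U$, closed or generic, $A(x)$ has the form required in Theorem \ref{thmS}.

For $w\in K_m(k'(U'))$ and $x\in U$ closed, the residues above $x$ form an element $\partial_xw\in K_{m-1}(k(x)\otimes k')$, and
$$\partial_x\Cor(Aw)=\Cor(A(x)\,\partial_xw).$$
Let $\Delta$ be the group of classes $\xi\in H^{m+2}(k(U))$ which are unramified on $U$ and satisfy $p^*\xi=0$ in $H^{m+2}(k(W))$.

\begin{prop}\label{fib}
(a) Suppose that $U'$ is open in $\PP^1_{k'}$, and that $\infty\notin U'$ or $A(\infty)=0$. Then every class in $H^{m+2}_\nr(W)$ equals $p^*\xi$ for some $\xi\in H^{m+2}(k(U))$ unramified on $U$.

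(b) The group $\Delta$ consists of the classes $\Cor(Aw)$, with $w\in K_m(k'(U'))$, such that at each closed point $x\in U$ one can write
\begin{equation}\label{res}
\partial_xw=t_x+u_x,\qquad A(x)t_x=0,\quad u_x\in K_{m-1}(k(x)),\quad B(x)u_x=0 .
\end{equation}
Almost all the $t_x$ and $u_x$ can be taken to be zero.
\end{prop}

\begin{proof}
(a) By Theorem \ref{thmS}(a) for the generic fibre, the class is $p^*\xi$ for some $\xi\in H^{m+2}(k(U))$. Each residue $\partial_x\xi$ vanishes in the function field of the smooth fibre $W_x$. So it equals $\Cor(A(x)v_x)$ for some $v_x\in K_{m-1}(k(x)\otimes k')$, and we take $v_x=0$ when $\partial_x\xi=0$. (If $m=0$, the residue is zero because $W_x$ is geometrically integral.) By (F3) there is $w$ with these residues at all points of $U'$ other than $\infty$. Replace $\xi$ by $\xi-\Cor(Aw)$.

(b) Apply Theorem \ref{thmS}(a) to the generic fibre and Theorem \ref{thmS}(b) to the closed fibres.
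\end{proof}

\section{The norm equation of a biquadratic extension}

We return to the notation of the introduction and write $E=E_\gamma$. Let $U$ be the affine conic $N_{k_1/k}(\tau)=\gamma$. Its smooth completion $D$ is the conic of $(a,\gamma)$. The complement $D\setminus U$ is one closed point $P$, with residue field $k_1$.

Take $k'=k_1$. Then $U'=\Spec k_1[\tau,\tau^{-1}]$, and the involution $\sigma$ of $k_1/k$ sends $\tau$ to $\gamma/\tau$. The points above $P$ are $0$ and $\infty$. We identify $k(P)$ with $k_1$ by means of the point $0$.

The map $p:E\to U$ given by $\tau=N_{L/k_1}(\Xi)$ makes $E$ a dense open subset of the variety $W$ of \S2, for
$$A=(b,\tau),\qquad B=(b,\gamma).$$

Let $I_m\subset K_m(k)$ be the group of elements $u$ for which $(a)\cup(b)\cup(\gamma)\cup u\in H^{m+3}(k,\Z/2)$ maps to zero in $H^{m+3}(k,\Q/\Z(m+1))$. Put
$$J_m=\{u\in K_m(k):2u\in N_L+\{\gamma\}K_{m-1}(k)\}.$$

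\begin{thm}\label{thmE}
Let $m\ge0$.

(a) Let $u\in K_m(k)$. There is a class $\xi_u\in H^{m+2}(k(U))$, unramified on $U$ and with residue $(b)u$ at $P$, if and only if $u\in I_m$. It is unique up to a constant.

(b) We have $J_m\subset I_m$, and $u\mapsto p^*\xi_u$ induces an isomorphism
$$I_m/J_m\ \xrightarrow{\ \sim\ }\ \oH^{m+2}_\nr(E).$$
\end{thm}

\begin{proof}
(a) Uniqueness follows from Lemma \ref{conic}. For existence we use the localization sequence
$$H^{m+2}(k(D))\to\bigoplus_{x\in D}H^{m+1}(k(x))\to H^{m+3}_\et(D,\Q/\Z(m+1)).$$
The element $(b)u$, placed at $P$, maps to $\mathrm{cl}(P)\cup(b)\cup u$, where $\mathrm{cl}(P)\in H^2_\et(D,\mu_2)$ is the cycle class.

This cycle class is the constant class $(a)\cup(\gamma)$. Indeed, both vanish if $D\simeq\PP^1$. Otherwise $P$ generates $\Pic D$, so $\mathrm{cl}(P)$ is the only nonzero element of the kernel of $H^2_\et(D,\mu_2)\to\Br(D)$. The class $(a)\cup(\gamma)$ lies in this kernel. It is nonzero, because $H^1_\et(\overline D,\mu_2)=0$ implies that $H^2(k,\mu_2)$ injects into $H^2_\et(D,\mu_2)$.

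The kernel of $H^{m+3}(k,\Q/\Z(m+1))\to H^{m+3}_\et(D,\Q/\Z(m+1))$ is killed by $2$. By the Hochschild--Serre spectral sequence, it is a quotient of $H^m(k,\Q/\Z(m))$, which is divisible by (F2). Hence it is zero, and (a) follows.

\medskip
(b) \emph{The classes $p^*\xi_u$ are unramified.} Only valuations of $k(E)$ lying over $P$ need attention. For such a valuation, with ramification index $e$, the residue is $e\,(b)u$. This vanishes if $e$ is even. The completion contains $k_1$, and there $\tau$ has valuation $\pm e$ and is of the form $z_0^2-bz_1^2$. So if $e$ is odd, $b$ is a square in the residue field, and the residue vanishes again.

\medskip
\emph{Every unramified class is of this form.} By Proposition \ref{fib}(a), such a class is $p^*\xi$ with $\xi$ unramified on $U$. The field $L(E)$ is purely transcendental over $L(U)$. Hence $\xi_L$ is unramified on $D_L$, so $\partial_P\xi$ vanishes over $L$. By (F1), $\partial_P\xi=(b)v$ with $v\in K_m(k_1)$. Its corestriction is zero by (F3). Lemma \ref{biq}(b) gives $\partial_P\xi=(b)u$ with $u\in K_m(k)$, and $u\in I_m$ by (a).

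\medskip
\emph{The kernel.} In view of (a), it remains to prove that, for $u\in K_m(k)$,
\begin{equation}\label{kernel}
(b)u\in\partial_P\Delta\iff u\in J_m .
\end{equation}
For $w\in K_m(k_1(\tau))$, put
$$r(w)=\sum_{x\in U}N_{k(x)\otimes k_1/k_1}\big(\{\tau(x)\}\,\partial_xw\big)\in K_m(k_1).$$
Let $z=\{\tau\}w$. We have $\partial_P\Cor(Aw)=(b)(\partial_0z+\sigma\partial_\infty z)$. By (F3), $\partial_0z+\partial_\infty z=\pm r(w)$. Therefore
\begin{equation}\label{resP}
\partial_P\Cor(Aw)=(b)\big(r(w)+n\big),\qquad n=N_{k_1/k}(\partial_\infty z)\in N_1 .
\end{equation}
Suppose that $w$ satisfies \eqref{res}. Since $(b)\{\tau(x)\}t_x=0$, we have $(b)r(w)=(b)r$, where
\begin{equation}\label{normr}
r=\sum_xN_{k(x)\otimes k_1/k_1}(\{\tau(x)\}u_x),\qquad N_{k_1/k}(r)=\{\gamma\}\sum_xN_{k(x)/k}(u_x).
\end{equation}

Assume that $(b)u\in\partial_P\Delta$. By Proposition \ref{fib}(b), \eqref{resP} and (F1), an element of the form $u-r-n$ is a norm from $L$ to $k_1$. Take its norm to $k$. As $2N_1\subset N_L$, formula \eqref{normr} gives $u\in J_m$.

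Conversely, let $2u=N_{L/k}(y)+\{\gamma\}t$. Then $(\gamma,a)t=(\gamma,b)t=0$. Apply Theorem \ref{thmS}(c) with $F'=k\times k$ and this pair of algebras. It shows that $t$ is a sum of norms from finite extensions which split both algebras. (For $m=0$ we have $t=0$.) The curve $U$ has a point over each of these extensions. Hence
$$t=\sum_{x\in U}N_{k(x)/k}(u_x),\qquad B(x)u_x=0 .$$
By (F3), choose $w$ with $\partial_xw=u_x$ for all $x\in U$. By \eqref{normr}, the element $u-r-N_{L/k_1}(y)$ of $K_m(k_1)$ has norm zero. By (F1) it equals $v-\sigma v$ for some $v\in K_m(k_1)$. Thus
$$(b)u=(b)\big(r+N_{k_1/k}(v)\big).$$
Adding a constant $v'\in K_m(k_1)$ to $w$ preserves \eqref{res}, and adds $(b)N_{k_1/k}(v')$ to \eqref{resP}. For a suitable $v'$ we obtain an element of $\Delta$ with residue $(b)u$. This proves \eqref{kernel}.
\end{proof}

\section{Generators and relations for the product of three quadratic norms}

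\begin{thm}\label{thmY}
Let $k$ be a field of characteristic zero and let $a,b,c\in k^\times$, where none of $a,b,ab$ is a square. Let $Y=Y_c$ be the variety
$$(x_1^2-ay_1^2)(x_2^2-by_2^2)(x_3^2-aby_3^2)=c,$$
and let $\alpha=(x_1^2-ay_1^2,b)$. Let $m\ge0$.

(i) The group $H^{m+2}_\nr(Y)$ consists of the classes $\eta+\alpha u$, with $\eta\in H^{m+2}(k)$ and $u\in K_m(k)$.

(ii) Such a class is zero if and only if there are $n_i\in N_i\cap K_m(k)$ and $t\in K_{m-1}(k)$ with
$$u=n_1+n_2+n_3+\{-c\}t,\qquad \eta=(b,c)\,n_1 .$$

(iii) Multiplication by $\alpha$ induces an isomorphism
$$K_m(k)\big/\big(N_1+N_2+N_3+\{c\}K_{m-1}(k)\big)\ \xrightarrow{\ \sim\ }\ \oH^{m+2}_\nr(Y).$$
\end{thm}

If one of $a,b,ab$ is a square, then $Y$ is rational and $H^n_\nr(Y)=H^n(k)$.

\begin{proof}
Put $z_1=x_1+y_1\sqrt a$, $z_2=x_2+y_2\sqrt b$ and $z_3=x_3+y_3\sqrt{ab}$. The map $\Xi=z_1z_2z_3$ makes $Y$ a $\G_m^2$-torsor over $E_{c^2}$ \cite[Proposition 3.1]{CT}. So $k(Y)$ is purely transcendental over $k(E_{c^2})$, and we may apply \S3 with $\gamma=c^2$. Here $B=0$, and $\tau=-c$ is a rational point $x_0$ of $U$.

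Consider the function
$$g=N_{k_1/k}(\tau+c)=c(\tau+c)^2/\tau\in k(U).$$
Its divisor on $D$ is $2x_0-P$. On $Y$ we have $\tau=cz_1/\sigma z_1$, hence $g=(2cx_1)^2/(x_1^2-ay_1^2)$. So $\alpha$ is the pull-back of $(b,g)\in\Br(k(U))$, which we also denote by $\alpha$. This class is unramified on $U$ and has residue $(b)$ at $P$. We may therefore take $\xi_u=\alpha u$ for every $u\in K_m(k)$, and Theorem \ref{thmE} gives (i).

We next determine $\Delta$. Let $w$ satisfy \eqref{res}. Since $D\setminus\{x_0\}$ is an affine line, there is $w'\in K_m(k(U))$ with $\partial_xw'=u_x$ for all $x\in U\setminus\{x_0\}$. Put
$$t=u_{x_0}-\partial_{x_0}w'\in K_{m-1}(k),\qquad w''=w-w'-\{\tau+c\}t .$$
Then $\partial_xw''=t_x$ for all $x\in U$, so $Aw''$ is unramified on $U'$. Its residue at $0$ is $(b)v$ for some $v\in K_m(k_1)$. The class $A(w''-v)$ is unramified on the affine line, hence constant. It vanishes over $k_1(\sqrt\tau)$, which is purely transcendental over $k_1$, so it is zero.

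Now $A$ is the restriction of $(b,cg)=\alpha+(b,c)$. Also $\Cor(Aw')=Bw'=0$, and $\{cg,g\}\equiv\{g,-c\}$ modulo $2$. The projection formula gives
\begin{equation}\label{Delta}
\Cor(Aw)=\big(\alpha+(b,c)\big)n_1+\alpha\{-c\}t,\qquad n_1=N_{k_1/k}(v).
\end{equation}
For any $v$ and $t$, the right-hand side equals $\Cor\big(A(v+\{\tau+c\}t)\big)$, so it vanishes in $k(Y)$. Moreover $\alpha=(b,g)=(ab,g)$ annihilates $N_2$ and $N_3$. This proves that the condition in (ii) is sufficient.

Conversely, suppose that $\eta+\alpha u$ vanishes in $k(Y)$. Over $k(U)$ it lies in $\Delta$, so it has the form \eqref{Delta}. Compare the residues at $P$. Lemma \ref{biq}(a) gives $u-n_1-\{-c\}t\in N_2+N_3$. It follows that $\eta=(b,c)n_1$ over $k(U)$, and hence over $k$, since $U$ is rational. This proves (ii).

Finally, $-1=(-a)(-b)(-ab)/(ab)^2$ shows that $\{-1\}\in N_1+N_2+N_3$. So (iii) follows from (i) and (ii).
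\end{proof}

Let $\mathcal N\subset k^\times$ be the product of the three groups $N_{k_i/k}(k_i^\times)$. It contains the squares, and $Y_c(k)\ne\emptyset$ exactly when $c\in\mathcal N$.

\begin{cor}
(a) The varieties $Y_c$ and $Y_{c'}$ are stably $k$-birational if and only if $c/c'\in\mathcal N$. In that case they are isomorphic.

(b) Over $k(t_1,\dots,t_m)$, the unramified class $\alpha\{t_1,\dots,t_m\}$ is not constant. Thus the groups $\oH^n_\nr(Y_c)$ can be nonzero in every degree $n\ge2$.
\end{cor}

\begin{proof}
(a) If $c/c'\in\mathcal N$, rescaling the $z_i$ gives an isomorphism. By Theorem \ref{thmY}(iii), the annihilator in $K_1(k)$ of the nonzero element of $\oH^2_\nr(Y_c)$ is $\mathcal N\cup c\,\mathcal N$. This subgroup is a stable birational invariant, and it determines $c$ modulo $\mathcal N$.

(b) The iterated residue at $t_1,\dots,t_m$ sends $\{t_1,\dots,t_m\}$ to $\pm1$. It sends $N_1+N_2+N_3+\{c\}K_{m-1}$ into $2\Z$.
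\end{proof}

\section{Tori of dimension three}

Let $T$ be a $k$-torus with character group $\hat T$. Put
$$G^m(T)=H^{m+1}(k,\hat T\otimes\Q/\Z(m)).$$
A point $t\in T(R)$ over a $k$-algebra $R$ has Kummer classes in $H^1_\et(R,T[n])$ for all $n$. Their cup product with $\theta\in G^m(T)$ is a class $\langle\theta,t\rangle\in H^{m+2}_\et(R,\Q/\Z(m+1))$, which is additive in $t$. Taking for $t$ the generic point gives a map
$$\lambda_T:G^m(T)\to H^{m+2}(k(T)).$$
It is functorial in $T$, and compatible with restriction, corestriction and products by $K_*(k)$. For $m=0$ it is, up to sign, the usual injection $H^2(k,\hat T)\to\Br(T)\subset\Br(k(T))$.

Let $\Sh^m(T)\subset G^m(T)$ be the group of classes $\theta$ such that $\nu^*\theta=0$ in $H^{m+1}(F)$ for every field $F/k$ and every cocharacter $\nu:\G_{m,F}\to T_F$. It suffices to test the subfields $F$ of the splitting field of $T$. For $m=0$, the next theorem holds in every dimension and is a form of the result of Colliot-Th\'el\`ene and Sansuc \cite[Proposition 9.5]{CTS}.

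\begin{thm}\label{thmT}
If $\dim T\le3$, then for every $m\ge0$ the map $\lambda_T$ induces an isomorphism
$$\Sh^m(T)\ \xrightarrow{\ \sim\ }\ \oH^{m+2}_\nr(T).$$
\end{thm}

\begin{lem}\label{lemT}
Let $T$ be any $k$-torus.

(a) The class $\lambda_T(\theta)$ is unramified if and only if $\theta\in\Sh^m(T)$.

(b) If $\dim T\le2$, or if $T$ has a cyclic splitting field, then $\Sh^m(T)=0$ and $\oH^{m+2}_\nr(T)=0$.
\end{lem}

\begin{proof}
(a) Let $\kappa/k$ be a field. A point of $T(\kappa((\pi)))$ can be written $t_0\,\nu(\pi)$, with $t_0\in T(\kappa[[\pi]])$ and $\nu$ a cocharacter over $\kappa$. The residue of $\langle\theta,t_0\nu(\pi)\rangle$ is $\pm\nu^*\theta$. This proves sufficiency. Conversely, an unramified class on $T$ pulls back along any $\nu$ to an unramified class on $\G_{m,F}$, which forces $\nu^*\theta=0$.

(b) Take a flasque resolution $1\to S\to Q\to T\to1$, with $Q$ quasitrivial. In both cases $\hat S$ is a direct summand of a permutation lattice, by theorems of Voskresenski\u{\i} and of Endo--Miyata (see \cite{Vo}). So $Q\to T$ has a rational section. As $Q$ is rational, $\oH^{m+2}_\nr(T)=0$.

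Shapiro's lemma gives $\Sh^m(Q)=0$. Hence $\Sh^m(T)$ lies in the kernel of $G^m(T)\to G^m(Q)$. This kernel is killed by the degree of a splitting field of $Q$. It is also a quotient of $H^m(k,\hat S\otimes\Q/\Z(m))$, which is divisible by (F2). So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
We may assume $\dim T=3$. The splitting group is a finite subgroup of $GL_3(\Z)$, so its order divides $48$, and this order kills both sides. By restriction and corestriction, we may assume that the splitting group is an $\ell$-group. Lemma \ref{lemT}(b) settles the case $\ell=3$. Let $\ell=2$.

\emph{The fibration.} Irreducible rational representations of a $2$-group have dimension a power of $2$. So $\hat T$ has a saturated submodule of rank one, and there is an exact sequence of tori
$$1\to T'\to T\xrightarrow{p}U\to1,\qquad U=R^1_{k_1/k}\G_m .$$
Here $k_1=k[\sqrt a]$ may be split. Put $g=s^2-a$. We identify $U$ with the complement in $\PP^1$ of $P=\{g=0\}$, with the identity at $s=\infty$.

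Every finite $2$-subgroup of $GL_2(\Z)$ is conjugate to a group of signed permutation matrices. Hence $T'=R_{k'/k}(R^1_{k''/k'}\G_m)$ for quadratic \'etale algebras $k'/k$ and $k''/k'$. The $T'$-torsor $T\to U$ is therefore open in the Weil restriction $W$ of a smooth conic bundle over $U_{k'}$, whose class $A$ vanishes at $\infty$. The residue of $A$ at $P$ is a square class of $k'\otimes k_1$ with trivial norm to $k'$. It thus comes from some $e'\in k'^\times$. By (F3),
$$A=(g,e'),\qquad B=(g,N_{k'/k}e').$$
So Proposition \ref{fib} applies.

We also need to know $\lambda_U$. The lattice $\hat U$ is the kernel of the augmentation on the permutation lattice of $k_1$. By (F2), this identifies $G^m(U)$ with the kernel of $\Cor:H^{m+1}(k_1)\to H^{m+1}(k)$. Up to sign, the identification is $\partial_P\circ\lambda_U$. By (F3), the map $\lambda_U$ is therefore a bijection from $G^m(U)$ onto the group of classes unramified on $U$ and zero at $\infty$.

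\emph{Surjectivity.} By Proposition \ref{fib}(a), an unramified class on $T$ is, up to a constant, $p^*\lambda_U(\theta_1)=\lambda_T(p^*\theta_1)$ for some $\theta_1\in G^m(U)$. By Lemma \ref{lemT}(a), $p^*\theta_1\in\Sh^m(T)$.

\emph{The group $\Delta$.} Let $F$ be $k$ or $k'$, and let $e\in F^\times$ and $w\in K_m(F(s))$. Suppose that $(g,e)w$ is unramified on $U_F\setminus\{\infty\}$. We claim that $(g,e)w=(g,e)u$ for some $u\in K_m(F)$. The class vanishes over $F((1/s))$, where $g$ is a square. So its residue at $P$, which has the form $(e)v$, has zero corestriction. By Lemma \ref{biq}(b), this residue is $(e)u$ with $u\in K_m(F)$. Then $(g,e)(w-u)$ is unramified on $\PP^1$ and zero at $\infty$, which proves the claim.

Now let $w$ satisfy \eqref{res}. Choose $w'\in K_m(k(s))$ with $\partial_xw'=u_x$ for $x\in U\setminus\{\infty\}$. By the claim, $Bw'=Bu$ and $A(w-w')=Av$, with $u\in K_m(k)$ and $v\in K_m(k')$. Hence $\Cor(Aw)=\Cor(A(u+v))$, and so
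$$\Delta=\Cor\big(A\,K_m(k')\big).$$

\emph{Injectivity.} Let $\theta\in\Sh^m(T)$ be such that $\lambda_T(\theta)$ is constant. Specialization at the identity shows that $\lambda_T(\theta)=0$. The image of $\theta$ in $G^m(T')$ lies in $\Sh^m(T')=0$. So $\theta=p^*\theta_1$ with $\theta_1\in G^m(U)$, and $\lambda_U(\theta_1)\in\Delta$. Write $\lambda_U(\theta_1)=\Cor(Av)$ with $v\in K_m(k')$, and $A=\lambda_{U_{k'}}(\theta_A)$ with $\theta_A\in G^0(U_{k'})$. Since $\lambda_U$ is injective, $\theta_1=\Cor(\theta_Av)$. The class $A$ vanishes in $k'(T)$, and $\lambda$ is injective for $m=0$. Thus $p^*\theta_A=0$, and $\theta=\Cor(p^*\theta_A\cdot v)=0$.
\end{proof}

\begin{rem}
Theorem \ref{thmT} fails in dimension $6$. Let $k_0=\Q(\sqrt{-1})$ and $k=k_0(a,b)$, with $a,b$ indeterminates. Let $T_1$ be the norm one torus of $k(\sqrt a,\sqrt b)$, and let $T_2$ be that of a biquadratic extension of $k_0$. Let $\alpha_1,\alpha_2$ be their unramified Brauer classes from \S4, with $c=1$.

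The class $\beta=\alpha_1\cup\alpha_2$ lies in $H^4_\nr(T_1\times T_2)$ and vanishes on $T_1\times1$ and on $1\times T_2$. The variety $Y_1$ has a $k$-point at which the three norms are $a$, $b$ and $1/ab$. At its image $t_1\in T_1(k)$ we have $\alpha_1(t_1)=(a,b)$. So $\beta$ restricts on $t_1\times T_2$ to $(a,b)\cup\alpha_2$, which is nonzero, as its residues along $a$ and $b$ show. Hence $\beta$ is not additive, and it is not of the form $\eta+\lambda(\theta)$ with $\eta$ constant.
\end{rem}

\begin{rem}
In contrast with Theorem \ref{thmY}, the Brauer group need not generate the unramified cohomology when the three quadratic fields are independent. Over $k(t)$, consider the torus
$$(x_1^2-ay_1^2)(x_2^2-by_2^2)(x_3^2-abt\,y_3^2)=1 .$$
Its group $\oH^2_\nr$ is zero \cite{BP}. Over $k(\sqrt t)$ it becomes $Y_1$, so $\alpha\{1-t\}=\Cor(\alpha\{1-\sqrt t\})$ is unramified. This class is not constant, because its residue along $t=1$ is the nonconstant class $\alpha$ on $Y_1$.
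\end{rem}

\section{An application to number fields}

\begin{prop}
Let $k$ be a number field, and let $a,b,c$ be as in Theorem \ref{thmY}.

(a) We have $\oH^n_\nr(Y_c)=0$ for all $n\ge4$.

(b) If $Y_c(k)\ne\emptyset$ and $L/k$ has no place of local degree $4$, then $\oH^3_\nr(Y_c)=\Z/2$. In all other cases $\oH^3_\nr(Y_c)=0$.
\end{prop}

\begin{proof}
We use \cite[Proposition 5.1]{CT}. If some place has local degree $4$, then $\mathcal N=k^\times$. Otherwise $\mathcal N$ is the kernel of the homomorphism
$$k^\times\to\Z/2,\qquad d\mapsto\sum_{v:\ a\in k_v^{\times2}}(d,b)_v .$$
This homomorphism is nonzero. Indeed, choose a place where $a$ is a square and $b$ is not, and a place where neither is a square. There is $d$ such that $(d,b)$ ramifies exactly at these two places.

Theorem \ref{thmY}(iii) with $m=1$ now gives (b). The ring $K_*(k)/(N_1+N_2+N_3)$ is generated by at most one element $\{d\}$ of degree one. Since $\{d,d\}=\{-1,d\}$ and $-1\in\mathcal N$, the ring vanishes in degrees $\ge2$. This gives (a).
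\end{proof}

Take $k=\Q$, $a=13$ and $b=17$. No place has local degree $4$, and $5\notin\mathcal N$ \cite[\S5]{CT}. On the torus
$$(x_1^2-13y_1^2)(x_2^2-17y_2^2)(x_3^2-221y_3^2)=1,$$
the symbol $(x_1^2-13y_1^2)\cup(17)\cup(5)$ therefore generates $\oH^3_\nr=\Z/2$. It vanishes over $\Q_v(Y_1)$ for every place $v$, since $\alpha$ does. On the torsor $Y_5$, which violates the Hasse principle, every unramified class of degree at least $3$ is constant.

\end{document}
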